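\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Bad subgroups and the singular locus in $PSL(p,\C)$\\
from one commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Gu\'erin's classification of the irreducible subgroups
of $PSL(p,\C)$ with non-trivial centralizer, $p$ prime, and of his two theorems
on the corresponding locus in the character variety of a finitely generated
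group. The proofs use Schur's lemma, the normal form of two matrices satisfying
$XY=\xi YX$, and one compactness argument. They treat all primes at once. We
also recover the applications to free groups and closed surface groups.
\end{abstract}

\textbf{Keywords:} Character variety $\cdot$ Irreducible subgroup $\cdot$
Centralizer $\cdot$ Commutator pairing

\tableofcontents

\section{Introduction}

Let $p$ be a prime and $G=PSL(p,\C)$. We identify $G$ with $PGL(p,\C)$, so that
lifts to matrices may be rescaled freely. A subgroup $H$ of $G$ is
\textit{irreducible} if it preserves no subspace of $\C^p$ other than $0$ and
$\C^p$; equivalently, it lies in no proper parabolic subgroup. In particular, a
cyclic group is never irreducible. We write $Z(H)$ for the centralizer of $H$
in $G$, and call an irreducible $H$ \textit{bad} when $Z(H)\neq 1$.

Fix a primitive $p$-th root of unity $\xi$ and index the standard basis $(e_i)$
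of $\C^p$ by $\Zp$. Let $T\subset G$ be the diagonal torus, and let $z,c\in G$
be the classes of
$$e_i\mapsto \xi^ie_i\qquad\text{and}\qquad e_i\mapsto e_{i+1}.$$
They commute in $G$ and have order $p$. Put
$$N:=T\rtimes\gen{c},\qquad E:=\gen{z}\times\gen{c}.$$
Our aim is to simplify the proofs of the three theorems of \cite{Gue1}, where
$T$, $z$, $c$ are written $\overline{D}$, $\overline{D(\xi)}$,
$\overline{M_c}$. The main one, on which the others rest, is proved in
Section~\ref{badsub}.

\begin{restatable}{theorem}{thmclassif}\label{classif}
Every bad subgroup of $G$ is conjugate to a group $H=K\rtimes\gen{c}$, where
$K$ is a non-trivial subgroup of $T$ normalized by $c$. Moreover:
\begin{itemize}
\item if $K=\gen{z}$, then $Z(H)=H=E\cong\Zp\times\Zp$;
\item otherwise $Z(H)=\gen{z}\cong\Zp$.
\end{itemize}
\end{restatable}

The case $p=2$ follows from work of Heusener and Porti \cite{HP}. In
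\cite{Gue1}, $Z(H)$ is computed by expanding its elements in powers of the
shift matrix and comparing coefficients. Gu\'erin later classified the
centralizers in $PSL(n,\C)$ for all $n$ \cite{Gue2}. There he shows that they
are abelian, bounds their order by character theory, and determines their
conjugacy classes through central extensions and alternate modules.

Both of our ingredients are known. Lemma~\ref{weyl}(a) goes back to Weyl
\cite{Wey}, and Lemma~\ref{schur} is the argument of
\cite[Proposition~1]{Gue2}; we prove both. The simplification comes from
applying Weyl's normal form to one element of $Z(H)$ and one element of $H$.
Since $Z(H)$ is abelian, it commutes with both, which forces
$\gen{z}\subset Z(H)\subset E$. This gives the order of $Z(H)$, its conjugacy
class and the shape of $H$ together.

\bigskip

Now let $\Gamma$ be a finitely generated group. A representation
$\rho:\Gamma\to G$ is called irreducible, bad or abelian when its image is, and
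$Z(\rho):=Z(\rho(\Gamma))$. The set $\Hom^i(\Gamma,G)$ of irreducible
representations has its classical topology. Its quotient $\chi^i$ by
conjugation has the quotient topology. The classes of bad representations form
the \textit{singular locus} $\chi^i_{Sing}$.

Let $V:=\Hom(\Gamma,\Zp)$. Its dimension $r$ over $\Zp$ is the $p$-rank of
$\Gamma$. For $0\neq\alpha\in V$, set
$$\mathcal{H}_\alpha:=\{\rho\in\Hom^i(\Gamma,G)\mid
\rho(\gamma)\in Tc^{\alpha(\gamma)}\text{ for all }\gamma\in\Gamma\}.$$
This set is stable under conjugation by $N$. Its image $P_\alpha$ in $\chi^i$
is called a \textit{pseudo-component}. Section~\ref{secinj} establishes:

\begin{restatable}{theorem}{thmhomeo}\label{homeo}
For every non-zero $\alpha\in V$, the natural map
$\varphi:\mathcal{H}_\alpha/N\to\chi^i$ is a homeomorphism onto $P_\alpha$.
\end{restatable}

The original proof combines a second coefficient computation with the
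properness theorem of Johnson and Millson \cite{JM}. Here injectivity is
immediate from Lemma~\ref{schur}, and we check directly that $\varphi$ is
closed.

We shall see that $P_\alpha$ depends only on the line spanned by $\alpha$, that
is, on the normal subgroup $\ker\alpha$ of index $p$. As in \cite{Gue1},
pseudo-components are counted and distinguished by this subgroup.
Section~\ref{secint} establishes:

\begin{restatable}{theorem}{thmcombi}\label{combi}
Let $\Gamma$ be finitely generated, of $p$-rank $r$.
\begin{enumerate}
\item There are $\frac{p^r-1}{p-1}$ pseudo-components, and their union is
$\chi^i_{Sing}$.
\item Two different pseudo-components share exactly $p-1$ points, all of them
classes of abelian irreducible representations.
\item Each such class lies on exactly $p+1$ pseudo-components.
\item The number of classes of abelian irreducible representations is
$\frac{(p^r-1)(p^{r-1}-1)}{p^2-1}$.
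\end{enumerate}
\end{restatable}

In \cite{Gue1} this requires computing the action of the normalizer of $E$,
which our proof does not need. Sections~\ref{free} to~\ref{algsing} are not
used in the proofs of the three theorems. They recover the applications in
\cite{Gue1} to free groups and surface groups, without the computations in
group cohomology.

\section{Centralizers of bad subgroups}\label{badsub}

This section proves the classification.

\thmclassif*

Let $x,y\in G$ commute, and let $X,Y$ be lifts. Then $XYX^{-1}Y^{-1}$ is a
scalar matrix of determinant $1$, so there is a unique $\kappa(x,y)\in\Zp$ with
$$XY=\xi^{\kappa(x,y)}\,YX.$$
The pairing $\kappa$ is independent of the lifts, invariant under simultaneous
conjugation, and alternating. Each $\kappa(x,\cdot):Z(x)\to\Zp$ is a
homomorphism, and $\kappa(z,c)=1$.

\begin{lemma}\label{weyl}
\textup{(a)} Any commuting pair $(x,y)$ with $\kappa(x,y)=1$ is conjugate to
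$(z,c)$.

\textup{(b)} We have $Z(z)=N$, $T\cap Z(c)=\gen{z}$ and $Z(E)=E$.
\end{lemma}

\begin{proof}
(a) Rescale $X$ so that it fixes a vector $v\neq0$. Then $XY^iv=\xi^iY^iv$, so
$v,Yv,\dots,Y^{p-1}v$ are eigenvectors for distinct eigenvalues and form a
basis. The vector $Y^pv$ is fixed by $X$, hence is a multiple of $v$. Rescale
$Y$ so that $Y^pv=v$. In the resulting basis $(Y^iv)$, the pair is $(z,c)$.

(b) The homomorphism $\kappa(z,\cdot):Z(z)\to\Zp$ sends $c$ to $1$. Its kernel
is $T$, because the $\xi^i$ are distinct. Hence $Z(z)=N$. The class of
$\diag(t_i)$ commutes with $c$ if and only if $t_{i+1}/t_i$ is independent of
$i\in\Zp$. This ratio is then a $p$-th root of unity, so $T\cap Z(c)=\gen{z}$.
Therefore $Z(E)=N\cap Z(c)=E$.
\end{proof}

\begin{lemma}\label{schur}
If $H$ is irreducible, then $u\mapsto\kappa(u,\cdot)$ is an injective
homomorphism $Z(H)\to\Hom(H,\Zp)$. In particular, $Z(H)$ is abelian.
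\end{lemma}

\begin{proof}
A lift of an element of the kernel commutes with all lifts of elements of $H$.
By Schur's lemma it is scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classif}]
Let $H$ be bad and $1\neq u\in Z(H)$. By Lemma~\ref{schur}, $\kappa(u,\cdot)$
is non-zero on $H$. As $p$ is prime, $\kappa(u,h)=1$ for some $h\in H$.
Conjugating $(u,h)$ to $(z,c)$, we may assume that
$$z\in Z(H)\qquad\text{and}\qquad c\in H.$$
Then $c\in H\subset Z(z)=N$, so $H=K\rtimes\gen{c}$ with $K=H\cap T$. We have
$K\neq1$ since $H$ is not cyclic.

Every element of $Z(H)$ commutes with $c$, which lies in $H$, and with $z$,
because $Z(H)$ is abelian. Thus
$$\gen{z}\subset Z(H)\subset Z(E)=E.$$
So $Z(H)=E$ if $c$ centralizes $K$, and $Z(H)=\gen{z}$ otherwise. By
Lemma~\ref{weyl}(b), the first case occurs exactly when $K=\gen{z}$, that is,
when $H=E$.
\end{proof}

Later sections use the following converse.

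\begin{lemma}\label{irred}
If $K$ is a non-trivial subgroup of $T$ normalized by $c$, then
$K\rtimes\gen{c}$ is irreducible. In particular, $E$ is irreducible.
\end{lemma}

\begin{proof}
Write $i\sim j$ if $t_i=t_j$ for every lift $\diag(t_k)$ of an element of $K$.
This equivalence relation on $\Zp$ is invariant under translation, so its
classes are the cosets of a subgroup. The subgroup is proper since $K\neq1$,
hence trivial. The preimage of $K$ in $GL(p,\C)$ therefore acts on the lines
$\C e_i$ by distinct characters, and every $K$-stable subspace is a sum of
these lines. Finally, $c$ permutes the lines transitively.
\end{proof}

\section{A parametrization of the pseudo-components}\label{secinj}

\thmhomeo*

Fix $\gamma_0\in\Gamma$ with $\alpha(\gamma_0)=1$. Multiplying the members of a
finite generating set by powers of $\gamma_0$, we obtain generators
$\gamma_0,\gamma_1,\dots,\gamma_m$ with $\alpha(\gamma_j)=0$ for $j\geq1$. Put
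$$S:=\{\rho\in\Hom(\Gamma,G)\mid\rho(\gamma_0)=c,\
\rho(\gamma_1),\dots,\rho(\gamma_m)\in T\}.$$
This is the closed subset of $T^m$ defined by the relations of $\Gamma$. Let
$S^i\subset\mathcal{H}_\alpha$ be the set of its irreducible elements. By
Lemma~\ref{weyl}(b), an irreducible $\rho$ satisfies
\begin{equation}\label{memb}
\rho\in\mathcal{H}_\alpha\iff z\in Z(\rho)\text{ and }
\kappa(z,\rho(\cdot))=\alpha.
\end{equation}

\begin{lemma}\label{orbits}
\textup{(a)} Every $N$-orbit in $\mathcal{H}_\alpha$ meets $S^i$.

\textup{(b)} If $g\in G$ and both $\rho$ and $g\rho g^{-1}$ lie in
$\mathcal{H}_\alpha$, then $g\in N$.
\end{lemma}

\begin{proof}
(a) For $\rho\in\mathcal{H}_\alpha$, Lemma~\ref{weyl}(a) provides an element
conjugating $(z,\rho(\gamma_0))$ to $(z,c)$. It belongs to $Z(z)=N$.

(b) By \eqref{memb}, both $z$ and $gzg^{-1}$ centralize $g\rho g^{-1}$ and pair
with it to give $\alpha$. By Lemma~\ref{schur} they are equal, so $g\in N$.
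\end{proof}

The next proof uses the familiar device of taking a limit of normalized
intertwiners.

\begin{proposition}\label{closed}
The natural map $S^i\to\chi^i$ is closed.
\end{proposition}

\begin{proof}
Let $F$ be closed in $S^i$. Suppose that $g_n\rho_ng_n^{-1}\to\sigma$, with
$\rho_n\in F$, $g_n\in G$ and $\sigma$ irreducible. We must show that $\sigma$
is conjugate to an element of $F$.

For $j\geq1$, the ratios $t_a/t_b$ ($a\neq b$) of the diagonal entries of
$\rho_n(\gamma_j)$ are eigenvalues of $\Ad(g_n\rho_n(\gamma_j)g_n^{-1})$. These
operators converge, so the ratios and their inverses are bounded. Thus the
$\rho_n$ stay in a compact subset of $T^m$. After extraction,
$\rho_n\to\rho\in S$, and lifts $X_n$ of $g_n$ of norm $1$ converge to a matrix
$X\neq0$.

Given $\gamma\in\Gamma$, choose convergent lifts $A_n\to A$ of $\rho_n(\gamma)$
and $B_n\to B$ of $g_n\rho_n(\gamma)g_n^{-1}$ in $SL(p,\C)$. Then
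$X_nA_n=\lambda_nB_nX_n$ with $\lambda_n^p=1$, so $XA=\lambda BX$ for some
$p$-th root of unity $\lambda$. Hence the image of $X$ is stable under
$\sigma(\Gamma)$. It follows that $X$ is invertible and conjugates $\rho$ to
$\sigma$. In particular $\rho\in S^i$, and so $\rho\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo}]
The map $\varphi$ is continuous, and it is injective by Lemma~\ref{orbits}(b).
Its composite with the continuous surjection $S^i\to\mathcal{H}_\alpha/N$ of
Lemma~\ref{orbits}(a) is closed by Proposition~\ref{closed}. Hence $\varphi$ is
closed.
\end{proof}

We also obtain coordinates. Write $\mathbf{1}=(1,\dots,1)$, and let $c$ act on
$T^m$ by conjugation on each factor.

\begin{corollary}\label{coord}
$P_\alpha$ is homeomorphic to $(S\setminus\{\mathbf{1}\})/\gen{c}$.
\end{corollary}

\begin{proof}
Lemma~\ref{irred} gives $S^i=S\setminus\{\mathbf{1}\}$. The map
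$S^i\to P_\alpha$ is continuous, surjective and closed. An element conjugating
one point of $S^i$ to another lies in $N\cap Z(c)=E$, and $z$ acts trivially on
$S$. So the fibers are the $\gen{c}$-orbits.
\end{proof}

\section{Intersections of pseudo-components}\label{secint}

For an irreducible representation $\rho$, define
$$L(\rho):=\{\kappa(u,\rho(\cdot))\mid u\in Z(\rho)\}\subset V.$$
This subspace depends only on the class $[\rho]$. By Lemma~\ref{schur} it is
isomorphic to $Z(\rho)$.

\begin{lemma}\label{dict}
\textup{(a)} For $\alpha\neq0$, we have $[\rho]\in P_\alpha$ if and only if
$\alpha\in L(\rho)$.

\textup{(b)} We have $\dim L(\rho)\leq2$, with equality if and only if $\rho$
is abelian.
\end{lemma}

\begin{proof}
(a) One direction follows from \eqref{memb}. Conversely, let
$\kappa(u,\rho(\cdot))=\alpha$ with $u\in Z(\rho)$. Since $\alpha$ takes the
value $1$, Lemma~\ref{weyl}(a) conjugates $u$ to $z$. By \eqref{memb}, the same
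conjugation moves $\rho$ into $\mathcal{H}_\alpha$.

(b) Theorem~\ref{classif} gives the bound, and shows that $\rho(\Gamma)$ is
conjugate to $E$ in case of equality. If $\rho$ is abelian, then $Z(\rho)$
contains the non-cyclic group $\rho(\Gamma)$, so equality holds.
\end{proof}

\begin{proposition}\label{plane}
Let $\alpha,\beta\in V$ be linearly independent. Exactly $p-1$ classes
$[\rho]\in\chi^i$ satisfy $L(\rho)=\Span(\alpha,\beta)$. They are represented by
$$\rho_k:\gamma\mapsto c^{\alpha(\gamma)}z^{k\beta(\gamma)},\qquad
0\neq k\in\Zp.$$
\end{proposition}

\begin{proof}
Each $\rho_k$ has image $E$, so it is irreducible with centralizer $E$. The
formulas
\begin{equation}\label{dual}
\kappa(z,c^az^b)=a,\qquad\kappa(c,c^az^b)=-b
\end{equation}
give $L(\rho_k)=\Span(\alpha,\beta)$. Choose $\gamma,\delta\in\Gamma$ on which
$(\alpha,\beta)$ takes the values $(1,0)$ and $(0,1)$. Then
$\kappa(\rho_k(\delta),\rho_k(\gamma))=k$, so the $\rho_k$ are pairwise
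non-conjugate.

Now suppose that $L(\rho)=\Span(\alpha,\beta)$, and let $u,v\in Z(\rho)$
correspond to $\alpha,\beta$. They form a basis of $Z(\rho)$, which is
conjugate to $E$ by Theorem~\ref{classif}. As $\kappa$ is a non-zero
alternating form on $E$, we have $\kappa(u,v^{-k})=1$ for some $k\neq0$. After
conjugation, $(u,v^{-k})=(z,c)$. Then $\rho$ takes values in $Z(E)=E$, with
$\kappa(z,\rho(\cdot))=\alpha$ and $\kappa(c,\rho(\cdot))=-k\beta$. By
\eqref{dual}, $\rho=\rho_k$.
\end{proof}

It only remains to count lines and planes in $V$.

\thmcombi*

\begin{proof}
We use Lemma~\ref{dict} throughout.
\begin{enumerate}
\item $P_\alpha$ depends only on the line spanned by $\alpha$, and $V$ has
$\frac{p^r-1}{p-1}$ lines. An irreducible $\rho$ is bad exactly when $L(\rho)$
contains one of them.
\item For independent $\alpha,\beta$, we have $[\rho]\in P_\alpha\cap P_\beta$
exactly when $L(\rho)=\Span(\alpha,\beta)$. Apply Proposition~\ref{plane}.
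\item For any abelian irreducible $\rho$, the space $L(\rho)$ is a plane, so it
contains $p+1$ lines.
\item There are $\frac{(p^r-1)(p^r-p)}{(p^2-1)(p^2-p)}$ planes in $V$, and each
accounts for $p-1$ classes.\qedhere
\end{enumerate}
\end{proof}

\section{The case of free groups}\label{free}

\begin{corollary}\label{corfree}
Let $\Gamma$ be free of rank $l\geq2$. Every pseudo-component is homeomorphic
to $(T^{l-1}\setminus\{\mathbf{1}\})/\gen{c}$, and $\chi^i_{Sing}$ is
connected, of complex dimension $(l-1)(p-1)$.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_l$ be a basis. After reordering it and rescaling $\alpha$, we
have $\alpha(x_1)=1$. Define $S$ using the basis formed by $\gamma_0=x_1$ and
the $x_jx_1^{-n_j}$, $j\geq2$, where $n_j$ is an integer representing
$\alpha(x_j)$. Then $S=T^{l-1}$, and Corollary~\ref{coord} applies. The
pseudo-components are therefore connected, of the stated dimension. They meet
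pairwise by Theorem~\ref{combi}.
\end{proof}

\section{The case of closed surface groups}\label{surf}

Let $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]\rangle$ with
$g\geq2$, where $[a,b]=aba^{-1}b^{-1}$. The \textit{Euler invariant}
$e(\rho)\in\Zp$ is defined by $\prod_i[A_i,B_i]=\xi^{e(\rho)}I_p$, for any
lifts $A_i,B_i$ of $\rho(a_i),\rho(b_i)$. It is a locally constant function on
$\chi^i$.

\begin{proposition}\label{propsurf}
Every pseudo-component is homeomorphic to
$$\big((\gen{z}\times T^{2g-2})\setminus\{\mathbf{1}\}\big)/\gen{c},$$
with $e=-k$ on the part where the first coordinate is $z^k$. In particular, the
$p$ fibers of $e$ on a pseudo-component are non-empty and connected.
\end{proposition}

\begin{proof}
The substitutions $(a_i,b_i)\mapsto(a_i,b_ia_i)$ and
$(a_i,b_i)\mapsto(a_ib_i,b_i)$ fix the word $[a_i,b_i]$, so they preserve both
the presentation and $e$. They act on $(\alpha(a_i),\alpha(b_i))$ by generators
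of $SL(2,\Zp)$. We may thus assume that this vector is $(1,0)$ for $i$ in a
non-empty set $J$, and $(0,0)$ for the other indices. Pick $i_0\in J$ and take
$\gamma_0=a_{i_0}$.

A point of $S$ is given by $\rho(a_i)=s_ic^{\alpha(a_i)}$ and $\rho(b_i)=t_i$,
with $s_i,t_i\in T$ and $s_{i_0}=1$, subject to the relation of $\Gamma$. Since
diagonal matrices commute, $\prod_i[A_i,B_i]=[C,W]$, where $C$ lifts $c$ and
$W$ lifts $w:=\prod_{i\in J}t_i$. By Lemma~\ref{weyl}(b), the relation says
that $w=z^k$ for some $k$, and then $e(\rho)=\kappa(c,z^k)=-k$. Using $w$ as a
coordinate in place of $t_{i_0}$ identifies $S$ with $\gen{z}\times T^{2g-2}$,
compatibly with the action of $c$. Apply Corollary~\ref{coord}.
\end{proof}

\begin{corollary}
The locus $\chi^i_{Sing}$ has complex dimension $(2g-2)(p-1)$. Its connected
components are the $p$ fibers of $e$.
\end{corollary}

\begin{proof}
Only the connectedness of the fibers remains to be shown. Consider the
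symplectic form
$\omega(\beta,\alpha)=\sum_i\big(\beta(a_i)\alpha(b_i)-\beta(b_i)\alpha(a_i)\big)$
on $V$. The representations of Proposition~\ref{plane} satisfy
$$e(\rho_k)=\sum_i\kappa(\rho_k(a_i),\rho_k(b_i))=k\,\omega(\beta,\alpha).$$
So $P_\alpha$ and $P_\beta$ meet in the fiber $e=0$ if $\omega(\beta,\alpha)=0$,
and in every other fiber if $\omega(\beta,\alpha)\neq0$. This also holds for
proportional $\alpha,\beta$, since then $P_\alpha=P_\beta$.

Given non-zero $\alpha,\alpha'$, some non-zero $\beta$ is orthogonal to both,
because $\dim V>2$. Another is orthogonal to neither, because $V$ is not a
union of two hyperplanes. In each fiber of $e$, the connected pieces of
$P_\alpha$ and $P_{\alpha'}$ are thus joined by that of some $P_\beta$.
\end{proof}

\section{Bad representations and algebraic singularities}\label{algsing}

Let $\Gamma$ be as in Section~\ref{free} or~\ref{surf}, and put $d=l-1$ or
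$d=2g-2$ respectively. The argument below is the usual one by reflections; for
free groups and more general reductive groups, see \cite{Ric} and \cite{GLR}.
This section alone relies on outside results, namely the following three.

\begin{enumerate}
\item Irreducible representations have closed orbits, and the representation
scheme is smooth at them, of dimension $(d+1)\dim G$ \cite{Gol,Sik}.
\item Let a reductive group $G$ act on an affine variety, and let $x$ be a
smooth point with closed orbit and finite stabilizer $F$. Let $U$ be the normal
space to the orbit at $x$. Then the variety near $x$ is analytically isomorphic
to $G\times_FU$ near $[1,0]$, compatibly with stabilizers, and the quotient
near $[x]$ is analytically isomorphic to $U/F$ near $0$ \cite{Lun}.
\item For a finite group $F$ acting linearly on a complex vector space $U$, the
quotient $U/F$ is smooth at $0$ if and only if $F$ is generated by elements
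fixing a hyperplane pointwise \cite{ST,Che}.
\end{enumerate}

By the first fact, the character scheme is reduced along $\chi^i$, so the next
statement holds for the scheme and for the variety.

\begin{proposition}
A point $[\rho]\in\chi^i$ is an algebraic singularity if and only if $\rho$ is
bad.
\end{proposition}

\begin{proof}
The bad representations form a finite union of sets $G\cdot S^i$, where
$\dim S=d(p-1)$. Their codimension in $\Hom^i(\Gamma,G)$ is therefore at least
$$d(p^2-1)-d(p-1)=dp(p-1)\geq2.$$
By the second fact, no non-trivial element of $F=Z(\rho)$ fixes a hyperplane of
$U$ pointwise, as this would produce a hypersurface of bad representations. By
the third, $[\rho]$ is smooth if and only if $F=1$.
\end{proof}

\paragraph{Further attribution.} When $\rho$ lifts to a linear representation,
$L(\rho)$ is the group of characters whose twist leaves the lift unchanged up
to isomorphism. Organizing a moduli space by such twists is the point of view
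of Narasimhan and Ramanan \cite{NR} for vector bundles, and
Proposition~\ref{propsurf} is an analogue of their description by Prym
varieties. Barajas and Garc\'ia-Prada \cite{BG} extend it to non-cyclic groups
of twists using alternating pairings, which parallels Proposition~\ref{plane}.

\end{document}
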